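\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{recursion}{Theorem \ref{main}$^\prime$}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title{A Short Proof of Han's Hook Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Han's hook expansion of $e^{t+zt^2/2}$ from one observation about
Schur's Pfaffian: in each of its terms, raising a coordinate has the same effect
as lowering the coordinate matched with it.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a hook expansion formula conjectured by Han
(\cite[Conjecture 1.4]{Han}, \cite[Conjecture 2.1]{Han2}) and proved by Carde,
Loubert, Potechin, and Sanborn \cite{CLPS}. Our notation for partitions is that
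of \cite[Chapter 7]{Stanley}. In particular, $\lambda'$ is the conjugate of
$\lambda$, the cell $u=(i,k)$ has hook length $h(u)=\lambda_i-k+\lambda'_k-i+1$,
and $f^\lambda$ counts the standard Young tableaux of shape $\lambda$. The only
result we quote without proof is the Hook Formula \cite{FRT}: for
$\lambda\vdash n$,
\begin{equation}\label{hook}
f^\lambda=\frac{n!}{\prod_{u\in\lambda}h(u)}.
\end{equation}

Classically, the hook weights $1/h^2$ and $1/h$ give expansions of $e^t$ and
$e^{t+t^2/2}$. These are the cases $z=0$ and $z=1$ of Han's formula.

\begin{theorem}\label{main}
In $\mathbf{Q}(z)[[t]]$,
\begin{equation}\label{main-eqn}
e^{t+zt^2/2}=\sum_{n\ge0}t^n\sum_{\lambda\vdash n}\prod_{u\in\lambda}\rho(h(u),z),
\qquad\text{where}\quad
\rho(h,z)=\frac{\sum_{k\ge0}\binom{h}{2k}z^k}{h\sum_{k\ge0}\binom{h}{2k+1}z^k}.
\end{equation}
\end{theorem}

For a real number $0<q<1$, define
\[
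\tau(m)=\frac{1-q^m}{1+q^m}\quad(m\in\Z),\qquad
w(\lambda)=\prod_{u\in\lambda}\frac1{\tau(h(u))},\qquad
\phi_n=\sum_{\lambda\vdash n}f^\lambda w(\lambda),
\]
with $\phi_{-1}=0$. The function $\tau$ is odd, is positive for $m>0$, and tends
to $1$ as $m\to\infty$. A change of variables from \cite{CLPS}, recalled in
Section~\ref{equiv-section}, turns Theorem~\ref{main} into the recursion that
counts involutions with weight $1/\tau(1)$ on each fixed point.

\begin{recursion}
For all $0<q<1$ and $n\ge0$,
\begin{equation}\label{rec}
\phi_{n+1}=\frac{\phi_n}{\tau(1)}+n\,\phi_{n-1}.
\end{equation}
\end{recursion}

We will work on the whole lattice $\Z^N$, with standard basis $e_1,\dots,e_N$,
and with the function
\[
P(x)=\prod_{1\le i<j\le N}\tau(x_i-x_j).
\]
Section~\ref{limit-section} recovers $w$ from $P$ as $N\to\infty$.
Section~\ref{walk-section} then obtains \eqref{rec} from the following symmetry,
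whose proof is in Sections~\ref{lemma-section} and~\ref{schur-section}.

\begin{lemma}\label{shift}
If $N$ is even, then for every $x\in\Z^N$,
\[
\sum_{i=1}^N P(x+e_i)=\sum_{i=1}^N P(x-e_i).
\]
\end{lemma}

The proof in \cite{CLPS} rests instead on a relation between $w(\lambda)$ and the
weights of the neighbors of $\lambda$ in Young's lattice. (See \cite{HX} for
recent work on the underlying operator.) Its main task is to follow the hook
lengths as each corner is added or removed. This reduces the relation to a
rational function identity, and row insertion then gives \eqref{rec}. The theorem
also follows by taking the coefficient of $y_1\cdots y_n$ in Kawanaka's identity
\cite{Kawanaka}
\[
\sum_\lambda w(\lambda)s_\lambda(y)
=\prod_i\prod_{k\ge0}\frac{1+q^{k+1}y_i}{1-q^ky_i}\;\prod_{i<j}\frac1{1-y_iy_j},
\]
which has further proofs in \cite{IW,Rosengren,LSW}. The closest to our argument
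is that of Ishikawa and Wakayama \cite[\S5]{IW}, by the minor summation formula,
and the idea of applying Schur's Pfaffian to the weight $w$ comes from there.

Our simplification is to replace $w$ by $P$, which depends only on differences of
coordinates. Each term of the Pfaffian then satisfies Lemma~\ref{shift} by
inspection, and the two terms on the right of \eqref{rec} record whether or not
the last coordinate moves during a walk. No analysis of corners, row insertion,
symmetric functions, minor summation, or $q$-series is needed.

\section{Hook products as limits}\label{limit-section}

Let $\delta=(N-1,\dots,1,0)$, and regard a partition with fewer than $N$ parts as
a vector in $\Z^N$ by appending zeros.

\begin{proposition}\label{limits}
For each fixed partition $\lambda$, as $N\to\infty$,
\[
\frac{P(\delta+\lambda)}{P(\delta)}\longrightarrow w(\lambda)
\qquad\text{and}\qquad
\frac{P(\delta+\lambda-e_N)}{P(\delta)}\longrightarrow\frac{w(\lambda)}{\tau(1)}.
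\]
\end{proposition}

\begin{proof}
We telescope twice:\footnote{This is a form of the standard computation behind
the hook-content formula; compare \cite[\S7.21]{Stanley}.}
\[
\frac{P(\delta+\lambda)}{P(\delta)}
=\prod_{i<j}\ \prod_{\lambda_j<k\le\lambda_i}
 \frac{\tau(\lambda_i-k+j-i+1)}{\tau(\lambda_i-k+j-i)}
=\prod_{(i,k)\in\lambda}\frac{\tau(\lambda_i-k+N-i+1)}{\tau(h(i,k))}.
\]
For the first equality, the product over $k$ equals
$\tau(\lambda_i-\lambda_j+j-i)/\tau(j-i)$. For the second, fix the cell $(i,k)$
and take the product over $j$, which runs from $\lambda'_k+1$ to $N$. Each of the
$|\lambda|$ numerators on the right tends to $1$, giving the first limit.

If $\lambda$ has $r$ parts, then
\[
\frac{P(\delta+\lambda-e_N)}{P(\delta+\lambda)}
=\prod_{i=1}^{N-1}\frac{\tau(\lambda_i+N-i+1)}{\tau(\lambda_i+N-i)}.
\]
The first $r$ factors tend to $1$, and the others telescope to
$\tau(N-r)/\tau(1)$, which tends to $1/\tau(1)$. This gives the second limit.
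\end{proof}

\section{Equivalence of Theorems \ref{main} and \ref{main}$^\prime$}
\label{equiv-section}

The coefficients in \eqref{main-eqn} are rational functions of $z$, so the
identity holds if and only if it holds for all $0<z<1$. Write $z=s^2$ with
$0<s<1$ and put $q=(1-s)/(1+s)$. Then $q$ ranges over $(0,1)$, and $\tau(1)=s$.
The Binomial Theorem gives
\[
\rho(h,z)=\frac sh\cdot\frac{(1+s)^h+(1-s)^h}{(1+s)^h-(1-s)^h}
=\frac{s}{h\,\tau(h)}.
\]
By \eqref{hook}, the right hand side of \eqref{main-eqn} is therefore
$G(t)=\sum_{n\ge0}s^n\phi_n\,t^n/n!$. Since $G(0)=1$, equation \eqref{main-eqn}
is equivalent to $G'=(1+s^2t)G$. Comparing coefficients of $t^n/n!$, this says
$s^{n+1}\phi_{n+1}=s^n\phi_n+ns^{n+1}\phi_{n-1}$ for all $n\ge0$, which is
\eqref{rec}.

\section{Lemma \ref{shift} implies Theorem \ref{main}$^\prime$}
\label{walk-section}

Fix $n\ge0$ and an even $N\ge n+2$. On functions $F$ on $\Z^N$, define the
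operators\footnote{Counting tableaux with up and down operators is familiar from
\cite{DP}, although on Young's lattice the two operators do not commute. Using
antisymmetry to confine a walk is the classical reflection principle; see
\cite{GZ}.}
\[
(UF)(x)=\sum_{i=1}^NF(x+e_i),\qquad (DF)(x)=\sum_{i=1}^NF(x-e_i).
\]
They commute with each other and with permutations of the coordinates. Since
$\tau$ is odd, $P$ is antisymmetric. Hence every $U^kP$ is antisymmetric, and
vanishes wherever two coordinates are equal. Lemma~\ref{shift} says that $UP=DP$,
and $\delta-e_i$ has two equal coordinates unless $i=N$. Thus
\begin{equation}\label{key}
(U^{n+1}P)(\delta)=(DU^nP)(\delta)=(U^nP)(\delta-e_N).
\end{equation}

It remains to expand both sides. By a \emph{walk} we mean a sequence of weakly
decreasing vectors in $\Z^N$ in which each step adds some $e_i$. If $\mu$ is
weakly decreasing and $\mu+e_i$ is not, then $\delta+\mu+e_i$ has two equal
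coordinates. So for weakly decreasing $\mu$, induction on $k$ shows that
$(U^kP)(\delta+\mu)$ is the sum of $P(\delta+\nu)$ over all $k$-step walks from
$\mu$, where $\nu$ denotes the end of the walk.

A walk from $0$ builds a partition one cell at a time, and $f^\lambda$ such walks
end at $\lambda$. In an $n$-step walk from $-e_N$, coordinate $N-1$ remains $0$,
because making it positive takes at least $N-1>n$ steps. The last coordinate
therefore either stays at $-1$ or rises once, to $0$, and it may do so at any one
of the $n$ steps. In both cases the other steps build a partition one cell at a
time. Hence \eqref{key} reads
\[
\sum_{\lambda\vdash n+1}f^\lambda P(\delta+\lambda)
=\sum_{\lambda\vdash n}f^\lambda P(\delta+\lambda-e_N)
+n\sum_{\lambda\vdash n-1}f^\lambda P(\delta+\lambda).
\]
These sums run over finite sets independent of $N$. Divide by $P(\delta)>0$ and
let $N\to\infty$ through even values. By Proposition~\ref{limits}, the result is
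\eqref{rec}.\qed

\section{Proof of Lemma \ref{shift}}\label{lemma-section}

We use Schur's Pfaffian identity \cite{Schur} in the following form, proved in
Section~\ref{schur-section}. The values of the signs will not matter.

\begin{proposition}[Schur]\label{schur}
Let $N$ be even. There are signs $\varepsilon_M=\pm1$, indexed by the perfect
matchings $M$ of $\{1,\dots,N\}$, such that in $\mathbf{Q}(a_1,\dots,a_N)$,
\[
\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}
=\sum_M\varepsilon_M\prod_{\substack{\{i,j\}\in M\\ i<j}}\frac{a_i-a_j}{a_i+a_j}.
\]
\end{proposition}

Substituting the positive numbers $a_i=q^{-x_i}$ gives, for all $x\in\Z^N$,
\[
P(x)=\sum_M\varepsilon_MP_M(x),\qquad\text{where}\quad
P_M(x)=\prod_{\substack{\{i,j\}\in M\\ i<j}}\tau(x_i-x_j).
\]
If $M$ matches $i$ with $j$, then $P_M$ depends on $x_i$ and $x_j$ only through
their difference, so
\[
P_M(x+e_i)=P_M(x-e_j).
\]
As $i$ runs through $\{1,\dots,N\}$, so does its partner $j$. Thus each $P_M$
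satisfies the identity of Lemma~\ref{shift}, and therefore so does $P$.\qed

\section{Proof of Proposition \ref{schur}}\label{schur-section}

For completeness we include a standard proof by partial fractions. Let $N\ge2$,
and write $[i,j]=(a_i-a_j)/(a_i+a_j)$. As a function of $a_1$, the product
$\prod_{j>1}[1,j]$ is finite at infinity and has only the simple poles
$a_1=-a_j$. Hence
\[
\prod_{j=2}^N[1,j]=c+\sum_{j=2}^Nc_j\,[1,j]
\]
with $c$ and the $c_j$ independent of $a_1$. Letting $a_1\to\infty$ gives
$1=c+\sum c_j$. Setting $a_1=0$ gives $-1=c-\sum c_j$, since $N-1$ is odd. So
$c=0$. Dividing by $[1,j]$ and letting $a_1\to-a_j$ gives
$c_j=\prod_{k\ne1,j}[j,k]^{-1}$. Multiplying the expansion by
$\prod_{1<k<l}[k,l]$, we obtain
\[
\prod_{k<l}[k,l]
=\sum_{j=2}^N(-1)^j\,[1,j]\prod_{\substack{k<l\\ k,l\notin\{1,j\}}}[k,l].
\]
The proposition follows by induction from the trivial case $N=0$. This completes
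the proof of Lemma~\ref{shift}, and with it the proof of Theorem~\ref{main}.\qed

\medskip
\noindent\emph{Remark.}
For distinct $x_i$, Lemma~\ref{shift} can also be read off from the rational
function identity \cite[Proposition 5.2]{CLPS}, taken in the $2N$ variables
$q^{-x_i}$ and $-q^{1-x_i}$. The proof in \cite{CLPS} applies that identity with
an odd number of variables, one for each inner or outer corner of a partition.

\end{document}
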